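\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand\KK{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calF{\mathcal{F}}
\newcommand\frakm{\mathfrak{m}}
\newcommand\hz{\hat{0}}
\newcommand\ho{\hat{1}}
\newcommand\hP{\widehat{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Ulrich modules of rank one over Hibi rings}
\author{Claude}
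\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the Ulrich modules of rank one over the Hibi ring of an arbitrary finite poset. In the first part, we attach such a module to each pair of linear orders whose intersection is the poset. The Ulrich property is obtained by a sequence of toric deformations. In the second part, we show that every Ulrich module of rank one comes from exactly one such pair. Consequently, a Hibi ring has an Ulrich module of rank one if and only if the poset has order dimension at most two. For these posets, the Chow form of the Hibi variety has a determinantal formula. The results hold over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded domain over a field $\KK$. The minimal number of generators of a graded maximal Cohen--Macaulay $R$-module is at most its multiplicity, and the module is called an \emph{Ulrich module} when the two numbers agree. The search for these modules goes back to Ulrich \cite{Ulrich} and to Brennan, Herzog and Ulrich \cite{BHU}. Eisenbud and Schreyer \cite{ES} showed that an Ulrich module of rank $r$ expresses the $r$-th power of the Chow form of $\Proj(R)$ as a determinant. They asked whether such a module always exists, and what its smallest rank is. Rank one is the case of most use in elimination theory, since it gives a formula for the Chow form itself. We refer to \cite{Beauville} and \cite{CMP} for surveys.

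The rings that concern us are the Hibi rings \cite{Hibi}, that is, the toric rings $R_P$ of the order polytopes \cite{Stanley} of finite posets $P$. They include the Segre products of polynomial rings and the ladder determinantal rings of $2$-minors. They also occur as Sagbi deformations of Grassmannians and of their Schubert varieties; see \cite{GL} and \cite[Chapter 11]{Sturmfels}. Our problem is to decide which Hibi rings have an Ulrich module of rank one, and to find all these modules.

The closest earlier result is due to Bruns, R\"omer and Wiebe \cite{BRW}. They used initial algebras to find Ulrich modules of rank one over generic determinantal rings. For $2$-minors, this is the case where $P$ is a disjoint union of two chains. Ulrich line bundles are also known on all Segre varieties, where $P$ is any disjoint union of chains; see \cite{CMP}. For a general poset, Higashitani and Nakajima \cite{HN} described the conic divisorial ideals of $R_P$, which are maximal Cohen--Macaulay. However, the conic ideals do not exhaust the maximal Cohen--Macaulay modules of rank one. To our knowledge, neither a criterion for existence nor a classification has been available for general $P$.

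The answer is given by a classical notion of Dushnik and Miller \cite{DM}. A \emph{realizer} of $P$ will mean an ordered pair $\rho=(<_1,<_2)$ of linear orders on $P$, possibly equal, such that
\[
p<q \text{ in } P \qquad\Longleftrightarrow\qquad p<_1q \ \text{ and }\ p<_2q.
\]
The poset has \emph{order dimension at most two} if it has a realizer. Equivalently, it is isomorphic to a subposet of $\ZZ^2$ with the componentwise order.

In section 2, we attach a divisorial ideal $M_\rho$ to each realizer $\rho$. Its monomials are described by a variant of the Lehmer code (Proposition \ref{prop:code}). With this description, we deform $M_\rho$ to a direct sum of two modules of the same kind, which belong to posets with fewer incomparable pairs. The Ulrich property then follows by induction (Theorem \ref{thm:existence}).

In section 3, we prove that there are no other examples (Theorem \ref{thm:classification}). The difficulty is that the restriction of an Ulrich module to a facet is usually not Cohen--Macaulay, so that there is no obvious induction on $P$. We overcome it by reading the linear resolution from both ends. The canonical dual singles out a minimal element of $P$ which can be removed without losing the Ulrich property. An inequality for the intervals of $P$ then forces this element to fit into the realizer of the smaller poset.

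The following theorem collects what we prove. Here, $e(P)$ is the number of linear extensions of $P$, and modules are taken up to isomorphism and degree shift.

\begin{Theorem}
Let $P$ be a finite poset and let $\KK$ be any field.
\begin{enumerate}[\upshape(1)]
\item The Hibi ring $R_P$ has an Ulrich module of rank one if and only if $P$ has order dimension at most two.
\item The assignment $\rho\mapsto M_\rho$ is a bijection from the realizers of $P$ to the Ulrich $R_P$-modules of rank one.
\item Under this bijection, taking the canonical dual corresponds to exchanging the two linear orders.
\item If $P$ has order dimension at most two, then the Chow form of $\Proj(R_P)$ is the determinant of an $e(P)\times e(P)$ matrix of linear forms in the Pl\"ucker coordinates.
\end{enumerate}
\end{Theorem}

\section{Construction of the modules}

In this section, we construct an Ulrich module from a realizer. We begin by fixing the notation for the whole paper.

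Let $P$ be a poset with $n$ elements, and let $\hP$ be obtained from $P$ by adjoining a least element $\hz$ and a greatest element $\ho$. We write $p\lessdot q$ when $q$ covers $p$ in $\hP$. Set
\[
\Lambda(P)\coloneqq\{f\colon \hP\to\ZZ \mid f(\hz)=0\}.
\]
The group algebra of $\Lambda(P)$ has the monomial basis $z^f$, and we grade it by $\deg z^f=f(\ho)$. The \emph{Hibi ring} $R=R_P$ is the span of the $z^f$ with $f$ order-preserving. Let $\calF(P)$ be the set of upward closed subsets of $\hP$ which contain $\ho$ but not $\hz$, and let $\chi_F$ be the indicator function of $F\in\calF(P)$. There is an epimorphism
\[
S\coloneqq\KK[X_F\mid F\in\calF(P)]\longrightarrow R,\qquad X_F\mapsto z^{\chi_F}.
\]
By \cite{Hibi} and \cite{Stanley}, the ring $R$ is a normal Cohen--Macaulay domain of dimension $n+1$ and multiplicity $e(P)$. The facets of its cone correspond to the cover relations of $\hP$.

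For a family of integers $s=(s_{pq})$ indexed by these cover relations, put
\[
M(s)\coloneqq\operatorname{span}_\KK\{z^f\mid f(q)-f(p)\ge s_{pq}\text{ for all } p\lessdot q\},
\qquad s^*_{pq}\coloneqq 1-s_{pq}.
\]
We often write $f\in M(s)$ for $z^f\in M(s)$, and we call $z^gM(s)$ a \emph{translate} of $M(s)$. The standard theory of normal affine monoid rings gives the following facts.

\begin{Proposition}[{\cite[Chapters 4 and 6]{BG}}]
\label{prop:standard}
The reflexive fractional monomial ideals of $R$ are precisely the $M(s)$. Every reflexive $R$-module of rank one is isomorphic to one of them, and two of them are isomorphic if and only if they are translates of each other. The $\Lambda(P)$-graded canonical module is $\omega_R=M(1,\dots,1)$, and $\Hom_R(M(s),\omega_R)=M(s^*)$.
\end{Proposition}

Maximal Cohen--Macaulay modules over $R$ are reflexive. Thus, it is enough to study the $M(s)$. Their depths and Betti numbers are not affected by extending $\KK$, so we may assume that $\KK$ is infinite. We write $\indeg M$ for the lowest degree in which $M$ is nonzero. The next lemma is a form of the usual characterizations of Ulrich modules in \cite{BHU} and \cite{ES}.

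\begin{Lemma}
\label{lem:basic}
Suppose that $M=M(s)$ is maximal Cohen--Macaulay. Then so is $M(s^*)$, and
\begin{equation}
\indeg M(s)+\indeg M(s^*)\le n+1.
\label{eqn:indeg}
\end{equation}
Furthermore, the following conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item $M$ is Ulrich;
\item equality holds in \eqref{eqn:indeg};
\item $M$ has a linear resolution over $S$.
\end{enumerate}
If they hold, then $M(s^*)$ is Ulrich, and $M$ has the Hilbert series $e(P)\,t^{\indeg M}/(1-t)^{n+1}$.
\end{Lemma}

\begin{proof}
Let $\theta$ be a linear system of parameters of $R$, and put $A=\KK[\theta]$. Then $M\cong\bigoplus_{i=1}^{e}A(-d_i)$ with $e=e(P)$ and $d_1\le\dots\le d_e$. The module $M(s^*)\cong\Hom_A(M,A(-n-1))$ is also $A$-free, and its initial degree is $n+1-d_e$. This proves \eqref{eqn:indeg}. Since the regularity of $M$ is $d_e$, both (b) and (c) say that $d_1=d_e$.

Condition (a) says that $\frakm M=\theta M$, where $\frakm$ is the graded maximal ideal of $R$. This certainly holds when $d_1=d_e$. Conversely, if it holds, then $AM_{d_1}$ is a nonzero $R$-submodule of $M$. As $M$ is torsion-free of rank one over $R$, this submodule has rank $e$ over $A$. Hence $d_1=d_e$. The last assertions are now clear.
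\end{proof}

We can now introduce our modules. The two orders of a realizer are always extended to $\hP$, with $\hz$ first and $\ho$ last.

\begin{Definition}
Let $\rho=(<_1,<_2)$ be a realizer of $P$. For $p\le q$ in $\hP$, set
\begin{equation}
\sigma_{pq}\coloneqq-\bigl|\{u\mid p<_2u<_2q,\ u<_1p\}\bigr|.
\label{eqn:sigma}
\end{equation}
We define $M_\rho\coloneqq M(\sigma)$, using the values of $\sigma$ on the cover relations.
\end{Definition}

For instance, let $P=\{a,b,c,d\}$ with $a<c$, $b<c$ and $b<d$. It has the realizer given by $a<_1b<_1c<_1d$ and $b<_2d<_2a<_2c$. On the cover relations, the only nonzero values are $\sigma_{bc}=-1$ and $\sigma_{d\ho}=-2$. The monomials of degree $0$ in $M_\rho$ are therefore given by
\[
f(a)=f(c)=0,\qquad 0\le f(b)\le 1,\qquad f(b)\le f(d)\le 2.
\]
There are five of them, and indeed $e(P)=5$.

To explain this count, we define the \emph{code} of an injective map $h\in\Lambda(P)$ by
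\[
c_h(x)\coloneqq h(x)-\bigl|\{u\mid u<_2x,\ h(u)<h(x)\}\bigr|.
\]
On linear extensions, this is a version of the Lehmer code. The degree $0$ part of the next proposition is closely related to two known results. The linear extensions of a poset with a realizer form an interval in the weak order \cite{BW}, and the Lehmer codes of such an interval form a distributive lattice \cite{Denoncourt}. We need all degrees, so we give a direct proof.

\begin{Proposition}
\label{prop:code}
The map $h\mapsto c_h$ is a bijection from the injective order-preserving maps in $\Lambda(P)$ to the exponents of the monomials in $M_\rho$. Moreover, $\indeg M_\rho=0$, and
\begin{equation}
f(q)-f(p)\ge\sigma_{pq}\qquad\text{for all $f\in M_\rho$ and all $p\le q$.}
\label{eqn:all-pairs}
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that distinct values $h(u)$ have been chosen for all $u<_2x$. Then
\[
v\longmapsto v-|\{u\mid u<_2x,\ h(u)<v\}|
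\]
is an increasing bijection from the unused integers onto $\ZZ$. Hence each $f\in\Lambda(P)$ is the code of exactly one injective $h\in\Lambda(P)$.

Take any $p<_2q$. If $h(p)<h(q)$, then at most $h(q)-h(p)$ elements $u$ satisfy $h(p)\le h(u)<h(q)$. Therefore,
\begin{equation}
c_h(q)-c_h(p)\ge-\bigl|\{u\mid p<_2u<_2q,\ h(u)<h(p)\}\bigr|.
\label{eqn:ascent}
\end{equation}
If $h(p)>h(q)$, then at most $h(p)-h(q)-1$ elements $u$ satisfy $h(q)<h(u)<h(p)$. Therefore,
\begin{equation}
c_h(q)-c_h(p)\le-1-\bigl|\{u\mid p<_2u<_2q,\ h(u)<h(q)\}\bigr|.
\label{eqn:descent}
\end{equation}

Suppose first that $h$ is order-preserving, and let $p<q$. An element $u$ counted in \eqref{eqn:ascent} is not above $p$. Since $p<_2u$, we must have $u<_1p$. Thus $c_h(q)-c_h(p)\ge\sigma_{pq}$, and in particular $c_h\in M_\rho$.

Suppose next that $h$ is not order-preserving. Choose $q$ minimal such that $h(p)>h(q)$ for some $p<q$, and among these $p$ choose the last one in $<_2$. If $p<p'<q$, then $h(p')>h(p)$ by the minimality of $q$, contrary to the choice of $p$. Hence $p\lessdot q$. Every $u$ counted in \eqref{eqn:sigma} satisfies $u<q$ and $p<_2u$. So $h(u)<h(q)$, again by the choice of $p$. Now \eqref{eqn:descent} gives $c_h(q)-c_h(p)<\sigma_{pq}$, and $c_h\notin M_\rho$.

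This proves the bijection and \eqref{eqn:all-pairs}. Finally, for an injective order-preserving $h$, we have $c_h(\ho)=h(\ho)-n-1$. The least value of this expression is $0$.
\end{proof}

Next, we need a deformation. It is a module version of the weight deformation used for Sagbi bases in \cite{CHV}; compare also \cite{BRW}. For incomparable $x,y\in P$, let $P^+$ and $P^-$ be the posets generated by $P$ together with the relations $x<y$ and $y<x$ respectively. For $M=M(s)$, put
\[
M^+\coloneqq\operatorname{span}_\KK\{z^f\in M\mid f(y)>f(x)\},\qquad
M^-\coloneqq\operatorname{span}_\KK\{z^f\in M\mid f(y)\le f(x)\}.
\]
These are modules over $R_{P^+}$ and $R_{P^-}$ respectively.

\begin{Lemma}
\label{lem:deformation}
If $M^+$ and $M^-$ are Ulrich modules generated in degree $0$, then so is $M$.
\end{Lemma}

\begin{proof}
Put $\nu(f)=|f(y)-f(x)-\frac12|-\frac12$ and $w(F)=|\chi_F(y)-\chi_F(x)|$. For a new variable $\tau$, let the variables of $S$ act on $M\otimes_\KK\KK[\tau]$ by
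\[
X_F* z^f\coloneqq\tau^{\,w(F)+\nu(f)-\nu(f+\chi_F)}\,z^{f+\chi_F}.
\]
The exponent of $\tau$ is a nonnegative integer by the triangle inequality, and these operators commute. Over $\KK(\tau)$, the map $z^f\mapsto\tau^{\nu(f)}z^f$ carries the new action of $X_F$ to the usual action of $\tau^{w(F)}X_F$. Hence the generic fiber has the same graded Betti numbers as $M$.

For $f\in M^+$, the exponent is zero exactly when $\chi_F(y)\ge\chi_F(x)$, that is, when $F\in\calF(P^+)$. For $f\in M^-$, it is zero exactly when $F\in\calF(P^-)$. Thus the fiber at $\tau=0$ is $M^+\oplus M^-$, where the variables outside $\calF(P^\pm)$ act on $M^\pm$ by zero.

In each degree, the Koszul complex of this family with respect to the $X_F$ is a finite complex of free $\KK[\tau]$-modules of finite rank. Semicontinuity gives
\[
\beta^S_{i,j}(M)\le\beta^S_{i,j}(M^+)+\beta^S_{i,j}(M^-).
\]
Both modules on the right are generated in degree $0$, and have depth $n+1$ and regularity $0$. These invariants do not depend on the polynomial ring over which they are computed. It follows that $M$ is generated in degree $0$, and has a linear resolution of length at most $\dim S-n-1$. So $M$ is maximal Cohen--Macaulay, and Lemma \ref{lem:basic} applies.
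\end{proof}

It remains to find a pair $x,y$ for which both halves come from realizers again.

\begin{Theorem}
\label{thm:existence}
For every realizer $\rho$ of $P$, the module $M_\rho$ is Ulrich and is generated in degree $0$.
\end{Theorem}

\begin{proof}
We use induction on the number of incomparable pairs. If $P$ is a chain, then $M_\rho=R$ is a polynomial ring.

Otherwise, let $x_1<\dots<x_k$ be the longest final segment of $(P,<_2)$ which is a chain in $P$. Put $x=x_1$, and let $y\in P$ be the immediate predecessor of $x$ in $<_2$. Then $x$ and $y$ are incomparable, so $x<_1y$. No element lies between $y$ and $x$ in $<_2$. Hence \eqref{eqn:ascent} and \eqref{eqn:descent} show that
\begin{equation}
c_h(y)\le c_h(x)\qquad\Longleftrightarrow\qquad h(y)<h(x).
\label{eqn:split}
\end{equation}
We treat the two halves of $M=M_\rho$ separately.
\begin{enumerate}[\upshape(i)]
\item Exchange $y$ and $x$ in $<_2$, and keep $<_1$. This gives a realizer $\rho^+$ of $P^+$. When $h(x)<h(y)$, the exchange lowers $c_h(y)$ by one and leaves the other entries of the code unchanged. By \eqref{eqn:split} and Proposition \ref{prop:code}, the module $M^+$ is the translate of $M_{\rho^+}$ by a monomial of degree $0$.

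\item Keep $<_2$. In $<_1$, move those $x_i$ which precede $y$ to the places immediately after $y$, without changing their relative order. The reversed pairs are the $(x_i,u)$ with $x_i<_1u\le_1y$ and $u\notin\{x_1,\dots,x_k\}$. Such an element $u$ satisfies $u\le_2y<_2x_i$. Thus $u\le y$ in $P$, and the reversal creates the relation $u<x_i$, which is a consequence of $y<x$. The relation $y<x$ is itself created, and no relation is lost. So we obtain a realizer $\rho^-$ of $P^-$. The code depends only on $<_2$. Hence $M^-=M_{\rho^-}$, by \eqref{eqn:split} and Proposition \ref{prop:code}.
\end{enumerate}
The induction hypothesis and Lemma \ref{lem:deformation} complete the proof.
\end{proof}

We close this section by identifying the canonical duals.

\begin{Proposition}
If $\rho=(<_1,<_2)$ and $\bar\rho=(<_2,<_1)$, then $\Hom_R(M_\rho,\omega_R)$ is a translate of $M_{\bar\rho}$.
\end{Proposition}

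\begin{proof}
Let $\bar\sigma$ be the family attached to $\bar\rho$, and put $g(x)=|\{u\in\hP\mid u<x\}|$. For $p\lessdot q$, the number $-\sigma_{pq}-\bar\sigma_{pq}$ counts the elements below $q$ which are incomparable with $p$. This count equals $g(q)-g(p)-1$. Therefore $\sigma^*_{pq}=\bar\sigma_{pq}+g(q)-g(p)$, which means that $M(\sigma^*)=z^gM_{\bar\rho}$.
\end{proof}

\section{Classification of the modules}

In this section, $P$ is an arbitrary finite poset. Our goal is the converse of Theorem \ref{thm:existence}.

\begin{Theorem}
\label{thm:classification}
Every Ulrich $R_P$-module of rank one is isomorphic, up to a degree shift, to $M_\rho$ for exactly one realizer $\rho$ of $P$. In particular, such a module exists if and only if $P$ has order dimension at most two.
\end{Theorem}

\begin{proof}
We deal with the uniqueness first. For a realizer $\rho$ and $x\in P$, put
\[
r(x)\coloneqq|\{u\mid u<_1x,\ x<_2u\}|=-\sigma_{x\ho}.
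\]
By \eqref{eqn:all-pairs}, every $f\in M_\rho$ of degree $0$ satisfies $0\le f(x)\le r(x)$. The two bounds are attained by the codes of the maps which number $\hP$ by $0,1,\dots,n+1$ along $<_2$ and along $<_1$ respectively. Thus $r(x)$ is the difference between the largest and the smallest value of $f(x)$ on the monomials of lowest degree. This difference is invariant under translation. By Proposition \ref{prop:standard}, it depends only on the isomorphism class of $M_\rho$.

Now $x$ has exactly $r(x)+|\{u\in P\mid u<x\}|$ predecessors in $(P,<_1)$. So the isomorphism class determines $<_1$. It then determines $<_2$, which differs from $<_1$ precisely on the incomparable pairs.

For the existence, we have to show that each Ulrich module $M(s)$ is a translate of some $M_\rho$. This will be done in Proposition \ref{prop:recover}.
\end{proof}

The remaining argument has three steps. In subsection \ref{ss:intervals}, we extend the inequality \eqref{eqn:indeg} to all intervals of $\hP$. In subsection \ref{ss:remove}, we remove a suitable minimal element from $P$. In subsection \ref{ss:recover}, we put this element back into the realizer supplied by induction.

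\subsection{Restriction to intervals}
\label{ss:intervals}

\begin{Notation}
For $p\le q$ in $\hP$, let $s[p,q]$ be the largest sum of the values of $s$ along a saturated chain from $p$ to $q$. In particular, $s[p,p]=0$.
\end{Notation}

Every $f\in M(s)$ satisfies $f(q)-f(p)\ge s[p,q]$, and the function $x\mapsto s[\hz,x]$ belongs to $M(s)$. Hence
\begin{equation}
\indeg M(s)=s[\hz,\ho].
\label{eqn:longest}
\end{equation}

\begin{Lemma}
\label{lem:interval}
Let $p<q$ in $\hP$.
\begin{enumerate}[\upshape(a)]
\item There exists $f\in M(s)$ with $f(q)-f(p)=s[p,q]$.
\item If $M(s)$ is maximal Cohen--Macaulay, then
\begin{equation}
s[p,q]+s^*[p,q]\le\bigl|[p,q]\bigr|-1.
\label{eqn:interval}
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a\lessdot b$ be a cover relation which is not contained in $[p,q]$. We claim that some $\chi_F$ is constant on $[p,q]$ and separates $a$ from $b$. If $b\not\le q$, take $F=\{u\mid u\ge b\}$. If $b\le q$, then $a\not\ge p$, and we take $F=\{u\mid u\ge b\text{ or }u\ge p\}$.

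Let $g$ be the sum of all the $\chi_F$ which are constant on $[p,q]$. By the claim, the localization $M(s)[z^{-g}]$ is spanned by those $z^f$ which satisfy the inequalities for the cover relations inside $[p,q]$. Let $Q$ be the open interval $(p,q)$, so that $\widehat Q=[p,q]$, and let $s|_Q$ be the restriction of $s$ to the cover relations of $\widehat Q$. The map
\[
\Lambda(P)\to\Lambda(Q),\qquad f\mapsto f|_{[p,q]}-f(p)
\]
is a split epimorphism, with kernel isomorphic to some $\ZZ^k$. Consequently,
\[
R_P[z^{-g}]\cong R_Q\otimes_\KK\KK[\ZZ^k]
\qquad\text{and}\qquad
M(s)[z^{-g}]\cong M(s|_Q)\otimes_\KK\KK[\ZZ^k].
\]
Adding multiples of $g$ does not change $f(q)-f(p)$. So (a) follows from \eqref{eqn:longest} for $Q$. If $M(s)$ is maximal Cohen--Macaulay, then so is its localization, and hence so is $M(s|_Q)$. Thus (b) follows from \eqref{eqn:indeg} and \eqref{eqn:longest} for $Q$.
\end{proof}

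\subsection{Removing a minimal element}
\label{ss:remove}

Assume that $n\ge1$ and that $M=M(s)$ is Ulrich. Choose a saturated chain from $\hz$ to $\ho$ which attains $s^*[\hz,\ho]$, and let $y$ be the element following $\hz$ on this chain. A translation changes the sums along all maximal chains by the same amount. After translating $M$, we may therefore assume that
\begin{equation}
s_{\hz y}=0\qquad\text{and}\qquad s^*[\hz,\ho]=1+s^*[y,\ho].
\label{eqn:choice}
\end{equation}
Put $P'=P\setminus\{y\}$ and
\[
N\coloneqq\operatorname{span}_\KK\{z^f\in M\mid f(y)=0\}.
\]
By forgetting the value at $y$, we regard $N$ as a fractional monomial ideal of $R_{P'}$. Since $y$ is minimal in $P$, lowering $f(y)$ to $0$ preserves membership in $M$. Hence
\begin{equation}
f\in M\qquad\Longrightarrow\qquad f|_{\widehat{P'}}\in N.
\label{eqn:restrict}
\end{equation}
In particular, $N\ne0$ and $\indeg N=\indeg M$.

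\begin{Proposition}
\label{prop:remove}
The $R_{P'}$-module $N$ is Ulrich.
\end{Proposition}

\begin{proof}
Give $z^f$ the \emph{weight} $f(y)$. Each variable of $S$ then has weight $0$ or $1$. Let $m$ be the number of variables of weight $1$. The variables of weight $0$ are indexed by $\calF(P')$, and they generate the polynomial ring $S'$ which presents $R_{P'}$.

Let $\mathbf{G}$ be the minimal $\Lambda(P)$-graded free resolution of $M$ over $S$. It is linear, and it has length $c=\dim S-n-1$. All weights in $M$ are nonnegative, so the same holds in $\mathbf{G}$. The weight $0$ part of $\mathbf{G}$ is thus a linear free resolution of $N$ over $S'$. Its basis consists of the basis elements of $\mathbf{G}$ of weight $0$. We will bound its length.

The canonical module $\omega_S$ is free on a generator of weight $m$. By graded duality, $\Hom_S(\mathbf{G},\omega_S)$ is the minimal free resolution of $M(s^*)$. By Lemma \ref{lem:basic}, this resolution is linear as well, and $M(s^*)$ is generated in degree $s^*[\hz,\ho]$. If $f\in M(s^*)$ has this degree, then \eqref{eqn:choice} yields
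\[
1=s^*_{\hz y}\le f(y)\le f(\ho)-s^*[y,\ho]=1.
\]
So all minimal generators of $M(s^*)$ have weight $1$. By linearity, the basis elements in homological degree $i$ of its resolution have weight at most $i+1$.

A basis element of weight $0$ in $\mathbf{G}_j$ is dual to a basis element of weight $m$ in homological degree $c-j$. Hence $m\le c-j+1$, that is,
\[
j\le c-m+1=\dim S'-n.
\]
The Auslander--Buchsbaum formula now shows that $N$ has depth at least $n=\dim R_{P'}$. So $N$ is maximal Cohen--Macaulay, and in particular reflexive. Since its resolution is linear, it is Ulrich by Proposition \ref{prop:standard} and Lemma \ref{lem:basic}.
\end{proof}

\begin{Remark}
The choice of $y$ matters. For an antichain with three elements, the line bundle $\mathcal{O}(0,1,2)$ on $(\mathbb{P}^1)^3$ is Ulrich. Its restriction to a fiber of the third projection is the Ulrich bundle $\mathcal{O}(0,1)$. Its restriction to a fiber of the second projection is $\mathcal{O}(0,2)$, which has intermediate cohomology.
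\end{Remark}

\subsection{Recovering the realizer}
\label{ss:recover}

\begin{Proposition}
\label{prop:recover}
If $M=M(s)$ is Ulrich, then $M$ is a translate of $M_\rho$ for some realizer $\rho$ of $P$.
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose $y$, $P'$ and $N$ as in subsection \ref{ss:remove}. By Proposition \ref{prop:remove} and the induction hypothesis, $N$ is a translate of $M_{\rho'}$ for a realizer $\rho'=(<_1,<_2)$ of $P'$. Translating $M$ by a function which vanishes at $y$ preserves \eqref{eqn:choice}. So we may assume that $N=M_{\rho'}$. Write $\sigma'$ for the family \eqref{eqn:sigma} of $\rho'$.

Now $\indeg M=0$. Hence $s^*[\hz,\ho]=n+1$ by Lemma \ref{lem:basic}, and
\begin{equation}
s^*[y,\ho]=n.
\label{eqn:dual-top}
\end{equation}
Furthermore, Lemma \ref{lem:interval}(a), \eqref{eqn:restrict} and \eqref{eqn:all-pairs} give
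\begin{equation}
s[p,q]\ge\sigma'_{pq}\qquad\text{for all $p\le q$ in $\widehat{P'}$.}
\label{eqn:compare}
\end{equation}
We proceed in three steps.

\smallskip
\noindent\textbf{Step (I).} We bound the values of $s$ on the cover relations $y\lessdot v$. Put $b(v)=|\{u\in P'\mid u<v\}|$, so that the interval $[\hz,v]$ of $\hP$ has $b(v)+3$ elements. We have $s[\hz,v]\ge\sigma'_{\hz v}=0$ by \eqref{eqn:compare}. The chain $\hz\lessdot y\lessdot v$ shows that $s^*[\hz,v]\ge2-s_{yv}$. Thus \eqref{eqn:interval} gives
\begin{equation}
s_{yv}\ge-b(v)\qquad\text{whenever $y\lessdot v$.}
\label{eqn:lower}
\end{equation}

\smallskip
\noindent\textbf{Step (II).} We show that $U\coloneqq\{v\in\hP\mid v>y\}$ is a final segment of $(\widehat{P'},<_1)$. Let $v_0$ be the first element of $U$ in $<_1$. Since $<_1$ extends the order of $\widehat{P'}$, we have $y\lessdot v_0$. By \eqref{eqn:compare} and \eqref{eqn:lower},
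\begin{align*}
s[y,\ho]&\ge s_{yv_0}+s[v_0,\ho]\\
&\ge-b(v_0)-|\{u\in P'\mid u<_1v_0,\ v_0<_2u\}|\\
&=-|\{u\in P'\mid u<_1v_0\}|.
\end{align*}
On the other hand, \eqref{eqn:interval} for the interval $[y,\ho]$ and \eqref{eqn:dual-top} give $s[y,\ho]\le|U|-n$. Therefore, at least $n-|U|$ elements of $P'$ precede $v_0$ in $<_1$. None of them lies in $U$. But $P'\setminus U$ has exactly $n-|U|$ elements, because $\ho\in U$. So every element of $P'\setminus U$ precedes $v_0$, as claimed.

\smallskip
\noindent\textbf{Step (III).} Insert $y$ immediately before $v_0$ in $<_1$, and immediately after $\hz$ in $<_2$. By Step (II), the elements which follow $y$ in both orders are those of $U$. No element of $P'$ precedes $y$ in both. Hence we obtain a realizer $\rho$ of $P$.

Let $\sigma$ be the family of $\rho$. It agrees with $\sigma'$ on the pairs which do not involve $y$, and $\sigma_{\hz y}=0$. Suppose that $y\lessdot v$. Then no element below $v$ lies in $U$. So an element $u\in P'$ is below $v$ if and only if $u<_2v$ and $u<_1y$. This says that $\sigma_{yv}=-b(v)$.

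It now follows from \eqref{eqn:choice}, \eqref{eqn:restrict} and \eqref{eqn:lower} that $M\subseteq M_\rho$. Both modules are Ulrich with initial degree $0$, the second one by Theorem \ref{thm:existence}. By Lemma \ref{lem:basic}, they have the same Hilbert series. Hence $M=M_\rho$.
\end{proof}

This finishes the proof of Theorem \ref{thm:classification}. Our application to elimination theory rests on the following result.

\begin{Lemma}[{\cite{ES}}]
\label{lem:chow}
Let $X\subseteq\mathbb{P}^N$ be a variety of degree $d$ whose homogeneous coordinate ring has an Ulrich module of rank one. Then the Chow form of $X$ is the determinant of a $d\times d$ matrix of linear forms in the Pl\"ucker coordinates.
\end{Lemma}

\begin{Corollary}
Suppose that $P$ has order dimension at most two. Then the Chow form of $\Proj(R_P)$ is the determinant of an $e(P)\times e(P)$ matrix of linear forms in the Pl\"ucker coordinates. This applies to every poset of width at most two, and to the poset of cells of every skew Young diagram.
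\end{Corollary}

\begin{proof}
Combine Theorem \ref{thm:existence} with Lemma \ref{lem:chow}. The order dimension of a poset is at most its width \cite{Dilworth}, and a skew Young diagram is a subposet of $\ZZ^2$.
\end{proof}

\begin{Remark}
A disjoint union of $k$ nonempty chains has $k!$ realizers, which correspond to the known Ulrich line bundles on the Segre variety. A product of two chains has a realizer. So the toric deformation of a Grassmannian always has an Ulrich module of rank one, although the Pl\"ucker algebra, being factorial, has none unless it is a polynomial ring. In contrast, a product of three chains with at least two elements each has order dimension three, and its Hibi ring has no such module.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:classification} decides exactly when the smallest rank in the question of Eisenbud and Schreyer equals one for a Hibi ring. When the order dimension is at least three, it shows only that every Ulrich module has rank at least two. We do not determine the smallest rank in that case.
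\end{Remark}

\end{document}
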